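# Energy loss in the sharp interface limit of the Patlak–Keller–Segel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic–parabolic Patlak–Keller–Segel (PKS) model with congestion leads, in a singular limit, to volume-preserving mean curvature flow. The derivation of the distributional form of this flow assumes that no energy is lost in the limit. We show that this assumption is false. In every dimension $d\ge2$ there are smooth initial sets and well-prepared data for which an interface disappears, keeps its energy for a positive amount of time, and then reappears, so that the perimeter increases. In $\mathbb R^d$ such initial sets are dense, and the lost fraction of the energy can be arbitrarily close to one. We also prove that in $\mathbb R^d$ the loss is transient. For compactly supported data of bounded energy it tends to zero as $t\to\infty$, and the aggregate approaches unions of equal balls. Unless these balls touch, the assumption holds exactly after a finite time.

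**Key words.** Chemotaxis, singular limit, mean curvature flow, energy convergence, hidden interfaces.

**MSC codes.** 35B25, 35K57, 49Q20, 53E10.

## 1 Introduction

### 1.1 The Patlak–Keller–Segel model

The elliptic–parabolic PKS model describes organisms of density $\rho^\varepsilon$ that adjust instantly to the concentration $\phi^\varepsilon$ of a chemoattractant which they produce. In macroscopic variables it reads
$$
\begin{cases}
-\operatorname{div}(\rho^\varepsilon\nabla p^\varepsilon)+\operatorname{div}(\rho^\varepsilon\nabla\phi^\varepsilon)=0,\qquad p^\varepsilon\in\partial f(\rho^\varepsilon),\qquad\int_\Omega\rho^\varepsilon=1,\\
\partial_t\phi^\varepsilon-\Delta\phi^\varepsilon=\varepsilon^{-2}(\rho^\varepsilon-\phi^\varepsilon).
\end{cases}
$$
We follow Jang and Mellet [JM25]. The pressure law is $f(\rho)=A\rho^2$ on $[0,1]$ and $+\infty$ elsewhere, with $0<A<\frac12$. The density $\rho^\varepsilon(t)$ is the minimizer of $\int f(\rho)-\rho\phi^\varepsilon(t)$ at unit mass.

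The domain $\Omega$ is either $\mathbb R^d$, or a smooth bounded domain with $|\Omega|>1$ and Neumann conditions. Throughout, $d\ge2$ and $n=d-1$.

As $\varepsilon\to0$, both unknowns converge to the indicator of a set $E(t)$. The expected law of motion is the volume-preserving mean curvature flow: the normal velocity is $\Lambda(t)$ minus the mean curvature, and $|E(t)|=1$.

### 1.2 A non-local Allen–Cahn equation

Set $s_0=\frac12-A$ and
$$
\beta(s)=\min\Big\{1,\frac{(s-s_0)_+}{2A}\Big\},\quad W(s)=\int_0^s(r-\beta(r))\,dr,\quad q=\sqrt{2W},\quad\gamma=\int_0^1q .
$$
Then $W$ is a double-well potential with wells $0$ and $1$, and $\beta(1-s)=1-\beta(s)$. The function $q$ belongs to $C^{1,1}([0,1])$ and equals $\min\{s,1-s\}$ outside $[s_0,1-s_0]$. Inside that interval, $W''=q'^2+qq''=1-\frac1{2A}<0$. Hence
$$
q''\le0,\qquad q'^2-qq''\ge c>0.\tag{1.1}
$$

As observed in [JM25], $\rho^\varepsilon=\beta(\phi^\varepsilon+\ell^\varepsilon(t))$ for a Lagrange multiplier $\ell^\varepsilon$. Thus $u=\phi^\varepsilon$ solves
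$$
\varepsilon\partial_tu=\varepsilon\Delta u-\frac{W'(u)}\varepsilon+G^\varepsilon(t,u),\qquad G^\varepsilon(t,s)=\frac{\beta(s+\ell^\varepsilon(t))-\beta(s)}\varepsilon .\tag{1.2}
$$
We write $\Lambda^\varepsilon=\ell^\varepsilon/(\gamma\varepsilon)$, and define the energy density and the discrepancy by
$$
e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon,\qquad\xi_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2-\frac{W(u)}\varepsilon .
$$
The model is the gradient flow of
$$
\mathscr J_\varepsilon(\phi)=\int_\Omega e_\varepsilon(\phi)+\frac{\mathcal R}\varepsilon,\qquad\mathcal R=\int_0^\ell\big(\beta(\phi+\ell)-\beta(\phi+s)\big)\,ds\ge0,
$$
where $\ell$ is fixed by $\int\beta(\phi+\ell)=1$.

### 1.3 The energy convergence assumption

The energy $\mathscr J_\varepsilon$ approximates $\gamma$ times the perimeter $P$ in $\Omega$. Mellet and Rozowski [MR24] derived the distributional form of the flow under the assumption
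$$
\lim_{\varepsilon\to0}\int_0^T\mathscr J_\varepsilon(\phi^\varepsilon(t))\,dt=\gamma\int_0^TP(E(t))\,dt.\tag{1.3}
$$
The validity of (1.3) is left open in [JM25]. That paper obtains instead, for $d=2,3$, a varifold solution which may contain hidden interfaces. Its authors do not determine whether such interfaces actually occur.

We show that they do occur, even when none is present initially. We also show that in the whole space they die out.

The example is based on the following heuristic. Small holes in an aggregate fill up quickly and make $\Lambda$ negative, which squeezes a thin shell of organisms located elsewhere. Later, small droplets evaporate and make $\Lambda$ positive. If the shell has just reached microscopic thickness, the attraction between its two faces can balance $\Lambda$. This balance is unstable, and we find it by shooting.

The main difficulty is that the configuration is not radial, so the instability could tear the shell. We prove that perturbations grow at a rate of order $\varepsilon^{-1}$, rather than the obvious $\varepsilon^{-2}$. This is slow enough to be compensated by the exponentially weak influence of the other interfaces.

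## 2 Preliminaries and main results

### 2.1 Well-posedness

We call initial data $\phi^\varepsilon_{in}\in H^1(\Omega;[0,1])$ *admissible* if $\int\phi^\varepsilon_{in}=1$, their supports lie in a fixed ball $B_{R_0}$, and $\sup_\varepsilon\mathscr J_\varepsilon(\phi^\varepsilon_{in})<\infty$. They are *well prepared* for a set $E_0$ if, in addition,
$$
\phi^\varepsilon_{in}\to\chi_{E_0}\ \text{ in }L^1,\qquad\mathscr J_\varepsilon(\phi^\varepsilon_{in})\to\gamma P(E_0).
$$
Put $D^\varepsilon(t)=\int\varepsilon|\partial_t\phi^\varepsilon|^2$, $\mu^\varepsilon_t=\gamma^{-1}e_\varepsilon(\phi^\varepsilon(t))\,dx$ and $\Phi(s)=\gamma^{-1}\int_0^sq$. The following facts, mostly adapted from [MR24, JM25], are proved in Appendix A.

**Proposition 1.** *For admissible data there is a unique global strong solution, depending continuously on the data in $L^2$. It has the following properties.*

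*(i) For $t>0$ we have $0<\phi^\varepsilon<1$, $\int\phi^\varepsilon=1$ and $|\ell^\varepsilon|<s_0$. Moreover $\frac d{dt}\mathscr J_\varepsilon=-D^\varepsilon$, and*
$$
|G^\varepsilon(t,s)|\le C|\Lambda^\varepsilon(t)|\,q(s)\ \text{ on }[0,1],\qquad\int_0^1G^\varepsilon(t,s)\,ds=\gamma\Lambda^\varepsilon(t).\tag{2.1}
$$

*(ii) For $X\in C^1_c(\Omega;\mathbb R^d)$,*
$$
\int(e_\varepsilon I-\varepsilon\nabla\phi^\varepsilon\otimes\nabla\phi^\varepsilon):DX=\int\varepsilon\partial_t\phi^\varepsilon\,\nabla\phi^\varepsilon\cdot X+\int\Big(\gamma\Lambda^\varepsilon\rho^\varepsilon-\frac{\mathcal R}\varepsilon\Big)\operatorname{div}X.\tag{2.2}
$$

*(iii) The differences $\rho^\varepsilon-\phi^\varepsilon$ and $\Phi(\phi^\varepsilon)-\phi^\varepsilon$ are $O(\sqrt\varepsilon)$ in $L^2$, and*
$$
\|\Phi(\phi^\varepsilon(t))-\Phi(\phi^\varepsilon(t'))\|_{L^1}^2\le C(t-t')\int_{t'}^tD^\varepsilon.\tag{2.3}
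$$
*Along a subsequence, $\phi^\varepsilon\to\chi_{E(t)}$ in $C_{loc}([0,\infty);L^1)$ with $|E(t)|=1$, and $\mathscr J_\varepsilon(\phi^\varepsilon(t))\to\gamma\mathcal P(t)$ for every $t$.*

*(iv) If $\Omega=\mathbb R^d$, there is a fixed $R$ such that $\phi^\varepsilon\le s_0$ outside $B_R$. For small $\varepsilon$ we have $|\Lambda^\varepsilon|^2\le C(1+D^\varepsilon)$. Along a subsequence, $\mu^\varepsilon_t\rightharpoonup\mu_t$ for every $t$.*

We call $(E,\mathcal P)$ a *limit flow*. Its *energy loss* is
$$
\mathfrak d(t)=\mathcal P(t)-P(E(t))\ge0.
$$
Assumption (1.3) says that $\mathfrak d=0$ a.e. on $(0,T)$.

### 2.2 Basic definitions

A *varifold* $V$ is a Radon measure on pairs consisting of a point and a hyperplane. We denote its weight by $\|V\|$ and its first variation by $\delta V$; see [S83]. It is *rectifiable* if it is carried by the tangent planes of an $n$-rectifiable set $M$ and $\|V\|=\Theta\mathcal H^n\llcorner M$. It is *integral* if $\Theta$ is integer valued. We use three results of Allard.

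* **Monotonicity** [A72]. If $\|\delta V\|(B_r(x))\le K\|V\|(B_r(x))$ for all $r$, then $e^{Kr}r^{-n}\|V\|(B_r(x))$ is nondecreasing.
* **Rectifiability** [A72]. If $\|\delta V\|$ is a Radon measure and $\|V\|$ has positive $n$-density $\|V\|$-a.e., then $V$ is rectifiable.
* **Strong constancy** [A86, DDG18]. Let $m_j\ge0$ be measures of bounded mass on $\mathbb R^n$ with $\nabla m_j=\operatorname{div}A_j+b_j$, where all these measures are supported in a fixed ball. If the mass of $A_j$ tends to $0$ and that of $b_j$ is bounded, then $(m_j)$ is relatively compact in total variation.

An oriented line $\mathcal L$ is given by a direction $\tau\in\mathbb S^n$ and a point $x'\in\tau^\perp$. "Almost every line" refers to the measure $dx'\,d\tau$.

### 2.3 Main results

**Theorem 1.** *Let $F\Subset\Omega$ be a smooth open set with $|F|=1$. Let $\Sigma$ be the boundary of a ball compactly contained in $\Omega$, with $\Sigma\cap\overline F=\emptyset$, and let $\sigma=\mathcal H^n(\Sigma)$. For every $\eta\in(0,\sigma)$ there are a smooth set $E_0\Subset\Omega$ with*
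$$
|E_0|=1,\qquad|E_0\Delta F|+|P(E_0)-P(F)-2\sigma|<\eta,
$$
*and data well prepared for $E_0$, which have a limit flow with the following properties. For some $T\in(0,\eta)$, some set $\mathcal N\subset(0,T)$ of positive measure and some neighborhood $\mathcal A$ of $\Sigma$:*

*(A) For $t\in\mathcal N$ we have $|E(t)\cap\mathcal A|=0$ and $\mathfrak d(t)\ge2\sigma-\eta$. In particular, (1.3) fails.*

*(B) The set $E(T)\cap\mathcal A$ is a spherical shell of positive volume, and*
$$
P(E(T))\ge P(E(t))+2\sigma-\eta\qquad\text{for }t\in\mathcal N.
$$

Let $\mathcal B_N$ be the family of unions of $N$ disjoint open balls, each of volume $1/N$. Their common perimeter is $P_N=d(N|B_1|)^{1/d}$. A *contact point* of such a union is a point lying on two of the spheres.

**Theorem 2.** *Let $\Omega=\mathbb R^d$, and consider a limit flow of any admissible data. There is an integer $N\ge1$ with the following properties.*

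*(A) As $t\to\infty$, we have $\inf_{F\in\mathcal B_N}|E(t)\Delta F|\to0$, $\mathcal P(t)\to P_N$ and $\mathfrak d(t)\to0$.*

*(B) For every $\eta>0$ and a.e. sufficiently large $t$, there is $F\in\mathcal B_N$ with $|E(t)\Delta F|<\eta$ such that $\mu_t=|\nabla\chi_{E(t)}|$ outside the $\eta$-neighborhood of the contact points of $F$.*

*(C) If no $L^1$ limit point of $E(t)$ as $t\to\infty$ has a contact point, then $\mathfrak d(t)=0$ for a.e. sufficiently large $t$. This is the case whenever $\mathcal P(0)<P_2$.*

Some comments are in order.

(i) Let $\Omega=\mathbb R^d$. Taking $\Sigma$ small in Theorem 1 shows that every set of unit volume and finite perimeter is approximated, in $L^1$ and in perimeter, by smooth sets from which (1.3) can fail. Taking $\Sigma$ large makes $\mathfrak d/\mathcal P$ arbitrarily close to $1$ on $\mathcal N$.

(ii) The data in Theorem 1 are the usual one-dimensional profiles around sets that converge smoothly to $E_0$. One thickness is tuned with $\varepsilon$. Nothing is claimed about generic data.

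(iii) If $F$ is a ball and $\Sigma$ is small, Theorem 2(C) applies to the flow of Theorem 1. So the waiting time in (C) is needed even for smooth, well-prepared data.

(iv) We do not decide whether a small loss can persist at contact points, and we do not study the drift of the centers.

Theorem 2 rests on the following Alexandrov theorem for diffuse interfaces. It assumes no convergence of energies.

**Proposition 2.** *Let $\Omega=\mathbb R^d$ and let the data be admissible. Suppose that $\varepsilon_k\to0$, $\inf t_k>0$ and $D^{\varepsilon_k}(t_k)\to0$. Then, along a subsequence, there are $N$ and $F\in\mathcal B_N$ such that*
$$
\phi^{\varepsilon_k}(t_k)\to\chi_F\ \text{ in }L^1,\qquad\mu^{\varepsilon_k}_{t_k}\rightharpoonup|\nabla\chi_F|,\qquad\mathscr J_{\varepsilon_k}(\phi^{\varepsilon_k}(t_k))\to\gamma P_N.
$$

### 2.4 A brief review of the literature

Assumptions of the form (1.3) originate with Luckhaus and Sturzenhecker [LS95]. They are used for volume-preserving flows in [MSS16, LS18] and for chemotaxis in [MR24, JM26]. They have been verified for outward minimizing sets in the unconstrained flow [DL20], and for a nonlocal Allen–Cahn equation as long as the limit stays smooth [KL].

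Bronsard and Stoth [BS96] constructed Allen–Cahn interfaces of higher multiplicity from data that already carry this multiplicity. Their study of the radial mass-conserving equation [BS97] also takes hidden interfaces into account. Stationary hidden interfaces in the presence of a chemical potential are analyzed in [HT00, RT08]. We know of no earlier two-phase example in which smooth, well-prepared data are proved to lose energy for a positive amount of time.

The varifold approach is due to Ilmanen [I93]. It was developed in [RS06, MR11, JM25] for $d\le3$, and by Takasao [T23] in all dimensions for a modified multiplier. Section 4.1 proves the version of this theory that we need as a tool.

For flat flows with $d\le3$, Julin and Niinikoski [JN] proved convergence to unions of equal balls up to translations. Rates and eventual regularity are studied in [JMPS, JMOS, AJJ]. These works, like the theorem of Delgadino and Maggi [DM19], use the mean curvature of actual sets, which is not controlled for the level sets of a phase field. We use instead an infinitesimal form of Brock's continuous Steiner symmetrization [B95], a method applied to aggregation-diffusion equations in [CHVY19].

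## 3 Proof of Theorem 1

### 3.1 The equation with a frozen multiplier

In this subsection we regard $\ell^\varepsilon$ as given, with
$$
|\ell^\varepsilon|<s_0,\qquad\|\Lambda^\varepsilon\|_{L^2(0,T)}\le C_0,\qquad\Lambda^\varepsilon\rightharpoonup\Lambda,\qquad T\le1.
$$
Then (1.2) is a local equation with a comparison principle. The constants $0$ and $1$ are solutions, and the equation is invariant under $(u,\ell)\mapsto(1-u,-\ell)$. Every statement below therefore has a counterpart with the phases exchanged. All solutions take values in $[0,1]$.

**Lemma 1.** *Let $u=u^\varepsilon$ solve (1.2) in $(t',t'']\times U$.*

*(a) Suppose $u\to0$ uniformly on the parabolic boundary, apart from any portion carrying a Neumann condition. Then $u\to0$ uniformly in the cylinder.*

*(b) If $u\to0$ uniformly in the cylinder, then $u$ and $\nabla u$ are exponentially small in $1/\varepsilon$ on compact subsets. If also $u(t')=0$, then $u\le Ce^{-c\operatorname{dist}(x,\partial U)/\varepsilon}$ with $c=c(d)$.*

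*Proof.* Where $u\le s_0$ we have $W'(u)=q(u)=u$, so (2.1) gives
$$
\partial_tu-\Delta u\le\Big(C|\Lambda^\varepsilon|^2-\frac1{2\varepsilon^2}\Big)u.
$$
After multiplication by $\exp(-C\int_{t'}^t|\Lambda^\varepsilon|^2)$, which is bounded below, $u$ becomes a subsolution for $\partial_t-\Delta+\frac1{2\varepsilon^2}$. Comparison with constants proves (a). For (b), compare with multiples of $\sum_i\cosh\frac{x_i-y_i}{2\varepsilon}$ and $e^{-(t-t')/2\varepsilon^2}$, and use interior gradient estimates. ∎

A radial function is *unimodal* if it is nondecreasing and then nonincreasing in the radius $r$.

**Lemma 2.** *Let $u=u^\varepsilon$ solve (1.2) in a ball of radius $\varrho$, with zero boundary values and radial unimodal data of bounded energy. Along a subsequence, $u$ converges in $C([0,T];L^1)$ to the indicator of a possibly empty shell $\{a(t)<r<b(t)\}$.*

*On the open set of times when the shell is nonempty, the convergence is locally uniform away from $r=a$ and $r=b$, and*
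$$
\dot a=-\frac na-\Lambda\ \text{ where }a>0,\qquad\dot b=-\frac nb+\Lambda\ \text{ where }b<\varrho.\tag{3.1}
$$
*The energy of $u$ is bounded. The function $\omega^\varepsilon=1+|\Lambda^\varepsilon|+(\int\varepsilon|\partial_tu|^2)^{1/2}$ is bounded in $L^2(0,T)$, and*
$$
|\xi_\varepsilon(u)|\le C\omega^\varepsilon(t)\quad\text{on compact subintervals of }0<r<\varrho.\tag{3.2}
$$

*Proof.* By (2.1),
$$
\frac d{dt}\int e_\varepsilon+\frac12\int\varepsilon|\partial_tu|^2\le C|\Lambda^\varepsilon|^2\int e_\varepsilon .
$$
This bounds the energy and $\omega^\varepsilon$, and gives compactness as in Proposition 1.

The derivative $u_r$ solves a linear parabolic equation in one variable, vanishes at $r=0$ and is negative at $r=\varrho$. Its number of sign changes cannot increase [M82], so $u$ stays unimodal. This gives the form of the limit. It also upgrades the $L^1$ convergence to the stated uniform convergence.

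The radial equation gives
$$
\partial_r\xi_\varepsilon=\varepsilon u_r\partial_tu-\frac nr\varepsilon u_r^2-G^\varepsilon u_r.\tag{3.3}
$$
Locally in $r$, the right side has $L^1$ norm at most $C\omega^\varepsilon$, and $\xi_\varepsilon$ is bounded in $L^1$. This proves (3.2).

Now take a short time interval on which $a<b<\varrho$. Let $\zeta(r)$ be a cutoff supported in $(a(t),\varrho)$ and equal to $1$ near $b(t)$, for all these times. By Lemma 1(b), $e_\varepsilon\to0$ on the support of $\zeta$ away from $r=b(t)$. With (3.2), it follows that $\zeta\xi_\varepsilon\to0$ in $L^1$.

At points of this support where $u_r>0$, unimodality makes $1-u$ exponentially small. Since $(\varepsilon|u_r|-q(u))^2\le2\varepsilon|\xi_\varepsilon|$, we obtain
$$
\frac1\varepsilon\iint\zeta\,\big(\varepsilon u_r+q(u)\big)^2\,dr\,dt\to0.
$$
Multiply (3.3) by $\zeta$ and integrate in $r$. The left side tends to $0$. Replacing $\varepsilon u_r$ by $-q(u)$, the first two terms on the right converge in distributions to $-\gamma\dot b$ and $-\gamma n/b$. The third term equals $\int\zeta'\int_0^uG^\varepsilon\,ds\,dr$, and converges to $\gamma\Lambda$ by (2.1). This is the equation for $b$. The proof for $a$ is the same. ∎

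Put $L(t)=\int_0^t\Lambda$, so that $|L(t)|\le C_0\sqrt t$. A solution of $\dot r=-n/r\pm\Lambda$ satisfies $\frac d{dt}r^2\le-n+\Lambda^2r^2$. Hence it cannot start from zero, and there is $C_1=C_1(C_0,d)$ such that
$$
r\le C_1r(0),\qquad r\text{ vanishes before time }C_1r(0)^2.\tag{3.4}
$$
Direct integration gives, for a suitable $C$,
$$
|r(t)-r(0)\mp L(t)|\le\frac{2nt}{r(0)}\qquad\text{if }r(0)\ge C\sqrt t.\tag{3.5}
$$

The solutions of Lemma 2, on balls contained in $\Omega$, serve as *barriers* for $\phi^\varepsilon$ and $1-\phi^\varepsilon$. Suppose $\phi^\varepsilon_{in}=1$ on a shell or a ball. Then $\phi^\varepsilon\to1$ locally uniformly on its evolution by (3.1), as long as $a<b<\varrho$. The same holds for the value $0$, with $\Lambda$ replaced by $-\Lambda$.

### 3.2 The initial data

Choose coordinates so that $\Sigma=\partial B_S$. Fix a small $\kappa<S/5$ such that the closed $5\kappa$-neighborhoods of $F$ and $\Sigma$ are disjoint subsets of $\Omega$, and the signed distance to $\partial F$ is smooth within distance $5\kappa$. Set
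$$
\mathcal A=\{\,||x|-S|<\kappa\,\}.
$$
Fix two balls $B'\Subset F$ and $B''\Subset\Omega\setminus\overline F$ at distance greater than $5\kappa$ from $\partial F\cup\Sigma$.

Unless indicated otherwise, constants depend only on these choices and on $d$ and $A$. We will choose, in this order, a small $c_1$, a large integer $m$, a large $K$ and a small $\delta$. The limit $\varepsilon\to0$ is taken last.

Let $k=\lceil K\delta^{1-n}\rceil$ and $v=km^d|B_1|\delta^d$. The initial set has three parts:

* the parallel set $F_s$ of $F$ at signed distance $s$, from which $km^d$ spherical *holes* of radius $\delta$ are removed inside $B'$;
* $k$ spherical *droplets* of radius $m\delta$ inside $B''$;
* the *shell* $\{S<|x|<S+h\}$, where $h\in[c_1v,\,v/c_1]$.

The holes have total volume $v=O_{m,K}(\delta^2)$, and so do the droplets. Their total area is $O_{m,K}(\delta)$. We place them on a grid of spacing $c_{m,K}\,\delta^{(n-1)/d}$. For small $\delta$ this spacing is much larger than $\delta^{n/d}$, which in turn is much larger than $m\delta$.

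Let $Q'=q(Q)$ with $Q(0)=\frac12$. Restrict $Q$ to $[-\varepsilon^{-1/2},\varepsilon^{-1/2}]$, rescale its values affinely onto $[0,1]$, and extend it by constants. We define $\phi^\varepsilon_{in}$ as this profile evaluated at $\varepsilon^{-1}$ times the signed distance to the boundary, positive inside. The condition $\int\phi^\varepsilon_{in}=1$ determines $s=O(h)$ continuously in $h$.

Because $Q(-y)=1-Q(y)$, the integral $\int(\beta(\phi^\varepsilon_{in})-\phi^\varepsilon_{in})$ is $o(\varepsilon)$. For small $\ell$, the derivative of $\int\beta(\phi^\varepsilon_{in}+\ell)$ in $\ell$ is at least $c\varepsilon$. So the initial multiplier tends to $0$. Moreover,
$$
\mathcal R\le C\ell^2W(\phi)\qquad\text{when }|\ell|\le s_0/2.\tag{3.6}
$$
Consequently, for any convergent sequence $h_\varepsilon\to h$, the data are well prepared for the corresponding smooth set $E_0$. As $\delta\to0$, we have $|E_0\Delta F|\to0$ and $P(E_0)\to P(F)+2\sigma$.

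Fix $X\in C^1_c(\Omega;\mathbb R^d)$ with $X(x)=x$ near $\overline F$. By (2.3), for small $\delta$ and $\varepsilon$ we have $\int\rho^\varepsilon\operatorname{div}X\ge1$ on a fixed interval $[0,T_0]$. Thus (2.2) gives $\|\Lambda^\varepsilon\|_{L^2(0,T_0)}\le C_0$, with $C_0$ independent of $c_1,m,K,\delta,h$.

We set
$$
t_1=C_1\delta^2,\qquad T=C_1m^2\delta^2.
$$
Then $T\le Cv/K$. For small $\delta$ we also have $T\le T_0$ and $h+|s|\le\sqrt T$.

Consider any limit flow with $h_\varepsilon\to h$, and let $V(t)=|E(t)\cap\mathcal A|$.

**Lemma 3.** *If $m$ is large enough, then for $0\le t\le T$,*
$$
P(F)L(t)+V(t)-V(0)=Y(t)+O(T),\tag{3.7}
$$
*where $|Y|\le Cv$, $Y(t_1)\le-v/2$ and $Y(T)=0$. Moreover, $\phi^\varepsilon\to0$ locally uniformly on*
$$
\{S-2\kappa\le|x|<S-L(t)-Ct\}\ \cup\ \{S+h+L(t)+Ct<|x|\le S+2\kappa\}.\tag{3.8}
$$

*Proof.* For (3.8), use the barriers $\{S-3\kappa<|x|<S\}$ and $\{S+h<|x|<S+3\kappa\}$, together with (3.5). Here and below we first shrink the barriers slightly, to allow for the initial transition layer.

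Next use the balls of radius $\kappa$ tangent to $\partial F_s$ from either side. They show that, near $\partial F$, the set $E(t)$ lies between $F_{s+L(t)-Ct}$ and $F_{s+L(t)+Ct}$. This part of the boundary therefore contributes $P(F)L(t)+O(T)$ to the change of volume.

Around each hole and each droplet, use the surrounding shell of outer radius $\delta^{n/d}$. By (3.4), all the radii grow by at most the factor $C_1$. The holes have vanished by time $t_1$, and the droplets by time $T$. Using each droplet itself as a barrier, (3.5) shows that its radius at time $t_1$ is at least $(m-C)\delta$.

Lemma 1(a) shows that no phase changes anywhere else. Now let $Y(t)$ be the volume of the holes minus that of the droplets, and use $|E(t)|=|E_0|$. ∎

### 3.3 Radial symmetry of the shell

Let $u=u^\varepsilon$ solve (1.2) in $B_{S+4\kappa}$ with zero boundary values. We give it the same multiplier as $\phi^\varepsilon$, and only the shell as initial datum. Then $u$ is radial, $u\le\phi^\varepsilon$, and Lemma 2 applies to it.

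**Proposition 3.** *If $\delta$ is small enough, then $0\le\phi^\varepsilon-u\le\varepsilon$ on $[0,T]\times\mathcal A$ for all small $\varepsilon$.*

*Proof.* **Step 1: a spectral bound.** Fix a time, and write $U(y)=u(t,\varepsilon y)$ on $\mathcal I=\{|\varepsilon y-S|<2\kappa\}$. Put $\theta=\varepsilon\omega^\varepsilon(t)$. By the radial equation, (2.1) and (3.2),
$$
-U''+W'(U)=H,\qquad\|H\|_{L^2(\mathcal I)}\le C\theta,\qquad|U'^2-q(U)^2|\le C\theta.\tag{3.9}
$$
Let $\alpha=\frac1{2A}\chi_{\{|U-1/2|\le A+|\ell^\varepsilon|+\varepsilon\}}$. We claim that
$$
\int_{\mathcal I}\psi'^2+(1-\alpha)\psi^2\ge-C\theta\int_{\mathcal I}\psi^2\qquad\text{for all }\psi\in H^1_0(\mathcal I).\tag{3.10}
$$
Unlike the classical estimates around a single layer [C94], this bound requires no asymptotic expansion of $U$.

Since $\alpha$ is bounded, we may assume that $\theta$ is small. The function $\alpha-\beta'(U)$ equals $\frac1{2A}\chi_J$, where $J$ is a set on which $U$ is within $C\theta$ of $s_0$ or $1-s_0$. On $J$ we have $|U'|\ge s_0/2$ by (3.9). Since $U$ is unimodal, $|J|\le C\theta$.

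Define
$$
Z=\frac{C_2}2\,e^{-|\cdot|}*\big((|H|+\chi_J)\chi_{\mathcal I}\big),\qquad\Psi=q(U)+Z,
$$
where $C_2=\|q'\|_\infty+1/A$. Then $0\le Z\le C\theta$ and $0<\Psi\le2$. The equation for $U$ gives
$$
-(q(U))''+(1-\beta'(U))\,q(U)=q''(U)\big(q(U)^2-U'^2\big)+q'(U)H.
$$
Since $-Z''+Z=C_2(|H|+\chi_J)$ on $\mathcal I$, we deduce
$$
-\Psi''+(1-\alpha)\Psi\ge q''(U)\big(q(U)^2-U'^2\big)-\beta'(U)Z.
$$
The right side is $O(\theta)$. It vanishes unless $U\in[s_0,1-s_0]$, where $\Psi\ge s_0$. It is therefore at least $-C\theta\Psi$. Multiplying by $\psi^2/\Psi$ and integrating by parts proves (3.10).

**Step 2: growth of the difference.** Let $z=\phi^\varepsilon-u$. Let $\zeta$ be a radial cutoff equal to $1$ on $\mathcal A$ and supported in $\{||x|-S|<\frac32\kappa\}$. Initially $\zeta z=0$. By (3.8) and Lemma 1(b),
$$
0\le z\le Ce^{-c/\varepsilon}\quad\text{on }\operatorname{supp}\zeta\setminus\mathcal A,
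$$
with $c$ independent of $\delta$.

As long as $z\le\varepsilon$ on $\mathcal A$, we have $\beta(\phi^\varepsilon+\ell^\varepsilon)-\beta(u+\ell^\varepsilon)\le\alpha z$ on the support of $\zeta$. Hence
$$
\frac12\frac d{dt}\int\zeta^2z^2\le-\int\Big(|\nabla(\zeta z)|^2+\frac{1-\alpha}{\varepsilon^2}\zeta^2z^2\Big)+\int|\nabla\zeta|^2z^2 .
$$
Apply (3.10) on each ray to $r^{n/2}\zeta z$. The factor $r^{n/2}$ produces only the bounded potential $n(n-2)/(4r^2)$. We obtain
$$
\frac d{dt}\int\zeta^2z^2\le\frac{C\omega^\varepsilon}\varepsilon\int\zeta^2z^2+Ce^{-c/\varepsilon}.
$$
Since $\int_0^T\omega^\varepsilon\le C\sqrt T$, Gronwall's lemma gives
$$
\int\zeta^2z^2\le Ce^{(C\sqrt T-c)/\varepsilon}.
$$
This is exponentially small if $\delta$ is small.

Interior parabolic estimates and the choice of data give $|\nabla z|\le C/\varepsilon$. So $z$ is exponentially small in $L^\infty(\mathcal A)$ as well. Thus $z$ never reaches the value $\varepsilon$ on $[0,T]\times\mathcal A$. ∎

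### 3.4 End of the proof of Theorem 1

By Proposition 3 and Lemma 2, $E(t)\cap\mathcal A$ is a possibly empty shell $\{a(t)<|x|<b(t)\}$. Note that $u\to0$ outside $\mathcal A$ by (3.8) and Lemma 1(a). When the shell is nonempty, $a$ and $b$ are within $C\sqrt T$ of $S$.

Let $w=b-a$, with $w=0$ when the shell is empty. The function $w$ is continuous, and
$$
\frac\sigma2w\le V\le2\sigma w,\qquad\dot w=2\Lambda+\frac{nw}{ab}\ge2\Lambda\quad\text{on }\{w>0\}.\tag{3.11}
$$
In particular, $w$ is absolutely continuous.

We take $c_1$ small, and then $K$ so large that every $O(T)$ term below is negligible compared with $c_1v$.

*A thin shell is destroyed.* Let $h=c_1v$. By (3.7),
$$
P(F)L(t_1)\le V(0)-\frac v2+O(T)\le-\frac v4.
$$
Thus $h+2L(t_1)+2Ct_1<0$, and the two regions in (3.8) overlap at time $t_1$. So $\phi^\varepsilon(t_1)\to0$ uniformly on $\mathcal A$. Lemma 1(a) gives $V(T)=0$.

*A thick shell survives.* Let $h=v/c_1$, and suppose that $w$ first reaches $h/8$ at some time $t\le T$. Then $L(t)<0$ by (3.11), so the left side of (3.7) is at most $-\sigma h/4$. For small $c_1$ this contradicts $|Y|\le Cv$. Hence $V(T)\ge\sigma h/16\ge v$.

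*Shooting.* These conclusions hold for every subsequential limit. For fixed $\varepsilon$, the integral $\int_{\mathcal A}\phi^\varepsilon(T)$ is continuous in $h$. So for every small $\varepsilon$ there is $h_\varepsilon\in[c_1v,v/c_1]$ with
$$
\int_{\mathcal A}\phi^\varepsilon(T)=c_1v.
$$
Pass to a subsequence with $h_\varepsilon\to h\ge c_1v>0$. The data are well prepared for a smooth set $E_0$, and the limit flow satisfies $V(T)=c_1v>0$.

Subtracting (3.7) at time $t_1$ from (3.7) at time $T$ gives
$$
P(F)\big(L(T)-L(t_1)\big)\ge\frac v2-c_1v-O(T)\ge\frac v4.
$$
If $w>0$ a.e. on $(t_1,T)$, then (3.11) yields $w(T)\ge v/(2P(F))$. This contradicts $V(T)=c_1v$ when $c_1$ is small. Therefore
$$
\mathcal N=\{t\in(t_1,T):w(t)=0\}
$$
has positive measure.

*The hidden energy.* For each $t\le T$ we have $\liminf_\varepsilon\max_{\overline{\mathcal A}}u(t)>0$. Otherwise Proposition 3 and Lemma 1(a) would give $V(T)=0$.

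At a maximum point, (3.9) gives $q(u)^2\le C\varepsilon\omega^\varepsilon(t)$. Along a subsequence, the right side tends to $0$ for a.e. $t$. For these times, $\max u(t)\to1$. We remove the remaining null set from $\mathcal N$.

It follows that on every ray, within distance $C\sqrt T$ of $\Sigma$, the function $\phi^\varepsilon(t)$ rises from $o(1)$ to $1-o(1)$ and falls back. Since $e_\varepsilon\ge\gamma|\nabla\Phi(\phi^\varepsilon)|$,
$$
\liminf_{\varepsilon\to0}\mu^\varepsilon_t(\mathcal A)\ge2\sigma-C\sqrt T.
$$
For $t\in\mathcal N$, the set $E(t)$ is absent from a neighborhood of $\overline{\mathcal A}$. Lower semicontinuity outside $\overline{\mathcal A}$ then gives $\mathfrak d(t)\ge2\sigma-C\sqrt T$. This proves (A).

Finally, as $\delta\to0$, we have for $t\in\mathcal N$
$$
P(E(t))\le P(E_0)-2\sigma+o(1)=P(F)+o(1).
$$
On the other hand, $E(T)\setminus\mathcal A$ tends to $F$ in $L^1$, and the shell has perimeter $2\sigma+o(1)$. So $P(E(T))\ge P(F)+2\sigma-o(1)$, which proves (B). ∎

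## 4 Proof of Theorem 2

In this section $\Omega=\mathbb R^d$.

### 4.1 Time slices with bounded dissipation

**Proposition 4.** *Let $u_k=\phi^{\varepsilon_k}(t_k)$, where $\varepsilon_k\to0$, $\inf t_k>0$ and $D^{\varepsilon_k}(t_k)$ is bounded. Along a subsequence, the following hold.*

*(a) We have $u_k\to\chi_E$ in $L^1$ and $\mu^{\varepsilon_k}_{t_k}\rightharpoonup\mu=\Theta\mathcal H^n\llcorner M$. The measure $\mu$ is the weight of a compactly supported integral varifold, and $\mathscr J_{\varepsilon_k}(u_k)\to\gamma\mu(\mathbb R^d)$. Up to null sets, $\partial^*E=\{\Theta\text{ odd}\}$.*

*(b) Almost every line $\mathcal L$ meets $M$ transversally in finitely many points. For each $s\in(0,1)$ and large $k$, the roots of $u_k=s$ on $\mathcal L$ are simple. Exactly $\Theta(y)$ of them converge to each $y\in M\cap\mathcal L$, and there are no others. At those roots, $\varepsilon_k\nabla u_k=\pm q(s)\nu(y)+o(1)$, where $\nu$ is a unit normal to $M$.*

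*(c) If $D^{\varepsilon_k}(t_k)\to0$, then for some $\Lambda\in\mathbb R$ and all $X\in C^1_c(\mathbb R^d;\mathbb R^d)$,*
$$
\int\operatorname{div}_MX\,d\mu=\Lambda\int_E\operatorname{div}X.
$$

*Proof.* We often omit the index $k$. Put $H=-\varepsilon\Delta u+W'(u)/\varepsilon$. Proposition 1 gives
$$
\frac1\varepsilon\int H^2\le C(1+D^\varepsilon).
$$
Since $|\rho^\varepsilon-\phi^\varepsilon|\le1$, parabolic estimates bound $u(\varepsilon\,\cdot)$ in $C^{1,1/2}(\mathbb R^d)$. Compactness in $L^1$ holds as in Proposition 1.

**Step 1: the wells carry little energy.** Let $\eta<s_0/2$. Let $\zeta(s)=\min\{s,\eta\}$ on $[0,s_0/2]$, and let $\zeta$ decrease linearly to zero at $s_0$ and vanish afterwards. Testing the definition of $H$ with $\zeta(u)$ and $-\zeta(1-u)$, and using Young's inequality, we get
$$
\int_{\{u\notin[\eta,1-\eta]\}}e_\varepsilon\le C\eta+C\varepsilon^2.\tag{4.1}
$$
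Testing with $\chi^2u$, where $\chi$ vanishes on $B_R$ and equals $1$ outside $B_{R+1}$, shows that the energy outside $B_{R+1}$ tends to $0$. By (3.6), also $\int\mathcal R/\varepsilon\to0$.

**Step 2: the positive discrepancy.** We prove the following integral form of Modica's gradient bound [M85]:
$$
\|\xi_\varepsilon^+\|_{L^1}+\varepsilon\|\nabla\xi_\varepsilon^+\|_{L^1}\le C\varepsilon(1+D^\varepsilon)^{1/2}.\tag{4.2}
$$
Rescale so that $\varepsilon=1$. Put $g=(|\nabla u|-q(u))_+$ and $\nu=\nabla u/|\nabla u|$. The field $g\nu$ belongs to $H^1$, so
$$
\int\nabla^2u:\nabla(g\nu)=\int\Delta u\,\operatorname{div}(g\nu)=-\int W''g|\nabla u|-\int H\operatorname{div}(g\nu).
$$
The integrand on the left equals $|\nabla g|^2+q'\nabla u\cdot\nabla g+g|\nabla u||\nabla\nu|^2$. Integrate its middle term by parts and use $\Delta u=qq'-H$. This gives
$$
\int|\nabla g|^2+g|\nabla u||\nabla\nu|^2+\big(q'^2-q''|\nabla u|\big)g^2=-\int H\big(\operatorname{div}(g\nu)+q'g\big).
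$$
By (1.1), the coefficient of $g^2$ is at least $c$ on $\{g>0\}$. Since $g\le|\nabla u|$, Young's inequality gives $\|g\|_{H^1}\le C\|H\|_{L^2}$.

Finally $\xi^+=\frac12g(g+2q)$, so $\xi^++|\nabla\xi^+|\le C|\nabla u|(g+|\nabla g|)$. Scaling back gives (4.2).

**Step 3: rectifiability.** Let $V_k$ be the varifold which puts the mass $\gamma^{-1}\varepsilon|\nabla u|^2dx$ on $(\nabla u)^\perp$, and spreads the mass $\gamma^{-1}\frac dn\xi_\varepsilon^-dx$ uniformly over all hyperplanes. Its weight is comparable to $e_\varepsilon\,dx$, and
$$
\gamma\,\delta V_k(X)=\int\big(e_\varepsilon I-\varepsilon\nabla u\otimes\nabla u+\xi_\varepsilon^+I\big):DX=-\int(H\nabla u+\nabla\xi_\varepsilon^+)\cdot X .
$$
By (4.2), the first variations are uniformly bounded. Let $V$ be a subsequential limit.

Consider the points $x$ such that $u(x)\in[\eta,1-\eta]$ and $\|\delta V_k\|(B_r(x))\le K\|V_k\|(B_r(x))$ for all $r$. At such a point, the gradient bound gives $\|V_k\|(B_\varepsilon(x))\ge c_\eta\varepsilon^n$. Monotonicity then gives
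$$
\|V_k\|(B_r(x))\ge c_{\eta,K}\,r^n\qquad\text{for }\varepsilon\le r\le1.
$$
By (4.1) and the Besicovitch covering theorem, the other points carry mass at most $C\eta+C/K+o(1)$. Hence $\|V\|$ has positive lower density almost everywhere, and $V$ is rectifiable.

A rectifiable varifold has no part spread uniformly over hyperplanes, so $\xi_\varepsilon^-\to0$ in $L^1$. Thus $\xi_\varepsilon\to0$ in $L^1$ and $\mu=\|V\|$. Statement (c) now follows from (2.2).

**Step 4: slicing.** The use of strong constancy in this step follows its use for varifolds in [A86, DDG18]. Fix a direction $\tau$ with $\nu\cdot\tau\ne0$ $\mu$-a.e.; almost every direction qualifies. Let $\pi$ be the projection onto $\tau^\perp$. We claim that for every bounded continuous function $\chi$ of points and hyperplanes,
$$
\pi_\#(\chi V_k)\to\pi_\#(\chi V)\quad\text{in total variation.}\tag{4.3}
$$

For $\mu$-a.e. $x_0$, the blow-up of $V$ is a multiple of a plane $\Pi$ transversal to $\tau$. Also, the weak limit of $\|\delta V_k\|$ gives mass $O(r^n)$ to $B_r(x_0)$.

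Fix such an $x_0$ and a nonnegative $\zeta\in C^1_c(B_1)$. Let $V_j'$ be blow-ups of $V_{k_j}$ at scales $r_j\to0$, where $k_j\to\infty$ sufficiently fast, and put $m_j=\pi_\#(\zeta\|V_j'\|)$. Test $\delta V_j'$ with the fields $\zeta\,(\varphi\circ\pi)\,v$, for $v\in\Pi$ and $\varphi\in C^1$. Since $\pi$ is invertible on $\Pi$, we get
$$
\nabla m_j=\operatorname{div}A_j+b_j,\qquad|A_j|(\mathbb R^n)\le C\int\zeta\,|\Pi'-\Pi|\,dV_j'(x,\Pi')\to0,
$$
with $b_j$ bounded. By strong constancy, $m_j$ converges in total variation. The blow-ups of $V$ itself have the same limit, by the same argument. The rescalings of $\chi$ converge in mean to $\chi(x_0,\Pi)$. Therefore
$$
\limsup_{k\to\infty}\Big\|\pi_\#\Big(\chi\,\zeta\big(\tfrac{\cdot-x_0}r\big)(V_k-V)\Big)\Big\|=o(r^n).
$$
A Vitali covering, with $\zeta$ close to the indicator of $B_1$, proves (4.3).

Apply (4.3) to a countable dense family of functions $\chi$, integrate in $\tau$, and extract a subsequence. On a.e. line $\mathcal L$ we obtain $\int_{\mathcal L}|\xi_\varepsilon|\to0$, $u_k\to\chi_E$ in $L^1$, and
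$$
\gamma^{-1}\varepsilon|\nabla u_k|^2\,\mathcal H^1\llcorner\mathcal L\otimes\delta_{(\nabla u_k)^\perp}\ \rightharpoonup\sum_{y\in M\cap\mathcal L}\frac{\Theta(y)}{|\nu(y)\cdot\tau|}\,\delta_{(y,T_yM)},\tag{4.4}
$$
with no mass escaping to infinity.

**Step 5: counting transitions.** Let $x_k\in\mathcal L$ satisfy $u_k(x_k)\in[\eta,1-\eta]$. The $C^{1,1/2}$ bound and $\int_{\mathcal L}|\xi_\varepsilon|\to0$ imply that
$$
\varepsilon|\nabla u_k(x_k)|-q(u_k(x_k))\to0.
$$
By the same bound, the measure in (4.4) gives a definite mass to every neighborhood of fixed size of $(x_k,\nabla u_k(x_k)^\perp)$. So every limit point of these pairs is one of the atoms $(y,T_yM)$, and has mass at least $c_\eta$.

In particular $\partial_\tau u_k(x_k)\ne0$ for large $k$. Each component of $\mathcal L\cap\{\eta\le u_k\le1-\eta\}$ is therefore a monotone transition between $\eta$ and $1-\eta$. It contributes exactly $\Phi(1-\eta)-\Phi(\eta)$ to $\int_{\mathcal L}|\partial_\tau\Phi(u_k)|$.

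By (4.4) and the vanishing of the discrepancy,
$$
|\partial_\tau\Phi(u_k)|\,\mathcal H^1\llcorner\mathcal L\rightharpoonup\sum_y\Theta(y)\delta_y.
$$
By (4.1), the part of this measure outside the transitions has mass at most $C\eta+o(1)$ after integration over lines. Let $\eta\to0$ and extract a further subsequence. Then on a.e. line, the counting measure of $\{u_k=\frac12\}$ converges to $\sum_y\Theta(y)\delta_y$.

This proves integrality and (b). It also shows that $\chi_E$ jumps on $\mathcal L$ exactly where $\Theta$ is odd, which completes (a). ∎

### 4.2 An inequality for chords

Fix $\tau\in\mathbb S^n$, write $x=x'+y\tau$, and let $R_\tau=I-2\tau\otimes\tau$. A *chord* of $u$ over $(x',s)$ is a component $(a,b)$ of $\{y:u(x',y)>s\}$. Its midpoint is $m=(a+b)/2$. Fix a smooth function $\psi$ with $|\psi|\le1$ and $\psi'>0$, and put
$$
\mathcal C_u(x',s)=\sum_{\text{chords}}\frac{\psi'(m)}4\Big(\frac1{|u_y(a)|}+\frac1{|u_y(b)|}\Big)\big|\nabla u(b)-R_\tau\nabla u(a)\big|^2 .
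$$

**Lemma 4.** *Let $u\ge0$ belong to $H^2\cap C^{1,1/2}(\mathbb R^d)$, and let $\Gamma$ be Lipschitz with $\Gamma(0)=0$. Then*
$$
\int_{\tau^\perp}\int_0^\infty\mathcal C_u\,ds\,dx'\le\int|\Delta u-\Gamma(u)|\,|u_y|\,dx.
$$

*Proof.* By Sard's theorem on lines and Fatou's lemma, the left side is lower semicontinuous under uniform $C^1$ convergence. The right side is continuous in $H^2$. So we may assume that $u\in C_c^\infty$ and $u\ge0$.

Fix $\eta>0$. By multijet transversality [GG73], an arbitrarily small $C^2$ perturbation of $u$ has the following properties over $\{s\ge\eta\}$:

* The number of roots of $u(x',\cdot)=s$ is bounded.
* Outside a compact set of $(x',s)$ of codimension at least two, at most one root is multiple, and $u_{yy}\ne0$ at that root.

We work first with this perturbation.

For a root $a$, let $J_a=(\nabla'u,\frac12|\nabla u|^2)$, evaluated at $(x',a)$. Along a simple root $a(x',s)$, differentiation gives
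$$
\nabla_{(x',s)}a=\frac{(-\nabla'u,1)}{u_y},\qquad\operatorname{div}_{(x',s)}J_a=\Delta u(a).
$$
Consider the bounded vector field
$$
\mathbf Y=\sum_{\text{chords}}\psi(m)(J_b-J_a).
$$
Where all roots are simple we have $u_y(a)>0>u_y(b)$, and the two formulas above give
$$
\operatorname{div}\mathbf Y=\mathcal C_u+\sum_{\text{chords}}\psi(m)\big(\Delta u(b)-\Delta u(a)\big).\tag{4.5}
$$

We next examine the double roots. At a local maximum in $y$, a chord shrinks to a point, and $\mathbf Y$ is continuous.

At a local minimum $y_0$, a chord $(a,b)$ splits into two as $s$ increases. Their midpoints satisfy $m_1<m<m_2$. The critical values form a hypersurface with upward normal $\mathbf n=(-\nabla'u(y_0),1)$. Across it, $\mathbf Y\cdot\mathbf n$ jumps by
$$
(\psi(m)-\psi(m_1))\,(J_a-J_{y_0})\cdot\mathbf n+(\psi(m_2)-\psi(m))\,(J_b-J_{y_0})\cdot\mathbf n .
$$
Since $u_y(y_0)=0$, we have $(J_a-J_{y_0})\cdot\mathbf n=\frac12|\nabla u(a)-\nabla u(y_0)|^2$, and likewise for $b$. So the jump is nonnegative.

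The exceptional set of codimension two is removable for a bounded field. Thus (4.5) holds with "$\ge$" in distributions on $\{s>\eta\}$.

Test this inequality with a function $\zeta(s)\in[0,1]$ which vanishes for $s\le\eta$, equals $1$ for $s\ge2\eta$, and satisfies $|\zeta'|\le2/\eta$. The function $\Gamma(u)$ takes the same value at both ends of a chord. The change of variables $ds=|u_y|\,dy$ therefore gives
$$
\iint\zeta\,\mathcal C_u\le\int|\Delta u-\Gamma(u)||u_y|+\frac12\int|\zeta'(u)|\,|\nabla u|^3 .
$$
Now remove the perturbation. A nonnegative $C_c^\infty$ function satisfies $|\nabla u|^2\le Cu$. So the last term is at most $C\int_{\{0<u<2\eta\}}|\nabla u|$, which vanishes as $\eta\to0$. ∎

### 4.3 Proof of Proposition 2

Let $E$ and $\mu$ be given by Proposition 4. On a.e. oriented line, list the points of $M$ in order and with multiplicity, as $y_1\le\dots\le y_{2j}$. Call the pairs $(y_{2i-1},y_{2i})$ *limit chords*. Orient the normals $\nu,\nu'$ at the two ends so that $\nu\cdot\tau<0<\nu'\cdot\tau$.

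Apply Lemma 4 to $u_k$ with $\Gamma(s)=\varepsilon^{-2}(s-\beta(s+\ell^\varepsilon))$. Then $\Delta u_k-\Gamma(u_k)=\partial_t\phi^\varepsilon$, so
$$
\varepsilon_k\iint\mathcal C_{u_k}\le C\,D^{\varepsilon_k}(t_k)^{1/2}\to0.
$$
By Proposition 4(b) and Fatou's lemma, every limit chord on a.e. line satisfies
$$
\nu'=R_\tau\nu.\tag{4.6}
$$

A chord of length zero has $\nu'=-\nu$, and then (4.6) forces $\tau=\pm\nu$. By the area formula, such chords occur only on a null set of lines. In particular $\Theta\le2$. At a point with $\Theta=2$, one chord ends and another begins.

Define a *side* to be a pair $p=(x,\nu)$, where $\nu$ is the outer normal of $E$ if $\Theta(x)=1$, and either unit normal if $\Theta(x)=2$. We measure sides by $\mathcal H^n$. For a.e. side $p$ and a.e. $\tau$ with $\nu\cdot\tau<0$, a chord starts at $p$ in the direction $\tau$.

Let $A_p$ be the set of sides joined to $p$ by a chord satisfying (4.6). This relation is symmetric. For $p'=(y,\nu')\in A_p$, equation (4.6) reads
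$$
\nu'=N_p(y):=\nu+k_p(y)(y-x),\qquad k_p(y)=-\frac{2\,\nu\cdot(y-x)}{|y-x|^2}.
$$
The positive number $k(p,p')=k_p(y)$ is symmetric in $p$ and $p'$. It is the curvature of the sphere through $x$ and $y$ with outer normals $\nu$ and $\nu'$.

A calculation gives $\nabla k_p=-2N_p/|y-x|^2$, which is normal to $M$ on $A_p$. Hence the tangential differential of $N_p$ on $A_p$ is $k_p$ times the identity.

On $A_p\cap A_{\tilde p}$ the smooth fields $N_p$ and $N_{\tilde p}$ agree. So their tangential differentials agree a.e. there, and $k(p,\cdot)=k(\tilde p,\cdot)$ a.e. on this intersection. By Fubini's theorem, for a.e. $p'$ the function $k(\cdot,p')$ is a.e. constant on $A_{p'}$.

Thus almost all chords from $p'$ end on a single sphere through $p'$. Almost every inward direction occurs, so almost every point of that sphere, with its outer normal, is a side.

Distinct spheres meet in null sets and $\mu$ is finite, so only countably many spheres $\partial B^i$ arise. They account for almost all sides. Therefore
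$$
\mu=\sum_i\mathcal H^n\llcorner\partial B^i,\qquad\nabla\chi_E=\sum_i\nabla\chi_{B^i}.
$$
It follows that $\chi_E=\sum_i\chi_{B^i}$, so the balls are disjoint. By Proposition 4(c), every radius equals $n/\Lambda$. Since $|E|=1$, we conclude that $E\in\mathcal B_N$ for some $N$. ∎

### 4.4 End of the proof of Theorem 2

The function $\mathcal P$ decreases to a limit $\mathcal P_\infty$. Given $t_k\to\infty$, choose $\varepsilon_k\to0$ so fast that
$$
\|\phi^{\varepsilon_k}(t_k)-\chi_{E(t_k)}\|_{L^1}\to0,\qquad\mathscr J_{\varepsilon_k}(\phi^{\varepsilon_k}(t_k))\to\gamma\mathcal P_\infty,\qquad\int_{t_k-1}^{t_k}D^{\varepsilon_k}\to0.\tag{4.7}
$$
For any fixed $\theta\in(0,\frac12)$, there are then times $t_k'\in(t_k-2\theta,t_k-\theta)$ with $D^{\varepsilon_k}(t_k')\to0$.

Apply Proposition 2 at the times $t_k'$. It gives $\mathcal P_\infty=P_N$, which determines $N$ independently of the sequence. By (2.3), a subsequence of $E(t_k)$ converges to the set $F\in\mathcal B_N$ given by that proposition. Lower semicontinuity gives
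$$
P_N\le\liminf P(E(t_k))\le\limsup P(E(t_k))\le\mathcal P_\infty=P_N.
$$
This proves (A).

By Fatou's lemma, $\liminf_\varepsilon D^\varepsilon(t)<\infty$ for a.e. $t$. At such times, Proposition 4 shows that $\mu_t-|\nabla\chi_{E(t)}|$ has mass $\mathfrak d(t)$ and is concentrated on $\{\Theta\ge2\}$.

Suppose that (B) fails. Then there are such times $t_k\to\infty$, with $E(t_k)\to F$, and points $x_k\to\bar x$ at which $\mu_{t_k}$ has a tangent plane of multiplicity at least $2$. Moreover, $\bar x$ is not a contact point of $F$.

Let
$$
\mathcal K_k(t,x)=\big(4\pi(s_k-t)\big)^{-n/2}\exp\Big(-\frac{|x-x_k|^2}{4(s_k-t)}\Big),
$$
where $s_k\in(t_k,t_k+\frac1k)$ is so close to $t_k$ that $\int\mathcal K_k(t_k)\,d\mu_{t_k}\ge2-\frac1k$. Ilmanen's monotonicity computation [I93], with Young's inequality applied to the forcing term, gives
$$
\frac d{dt}\int\mathcal K_ke_\varepsilon\le\int\frac{\mathcal K_k\,\xi_\varepsilon}{2(s_k-t)}+\int\frac{\mathcal K_k|G^\varepsilon|^2}{4\varepsilon}.
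$$
By Proposition 1, the last term is at most $C(1+D^\varepsilon)\int\mathcal K_ke_\varepsilon$. By (4.2), for fixed $k$ the positive part of the preceding term tends to $0$ in $L^1(t_k-1,t_k)$ as $\varepsilon\to0$.

Choose $\varepsilon_k$ in (4.7) small enough to make this error, and the difference between $\int\mathcal K_k(t_k)\,d\mu^{\varepsilon_k}_{t_k}$ and $\int\mathcal K_k(t_k)\,d\mu_{t_k}$, less than $1/k$. Apply Gronwall's lemma on $(t_k',t_k)$, and use Proposition 2 at the times $t_k'$. For some $\theta'\in[\theta,2\theta]$ we obtain
$$
2\le e^{C\theta}\int(4\pi\theta')^{-n/2}e^{-|x-\bar x|^2/4\theta'}\,d|\nabla\chi_F|.
$$
Since $\bar x$ is not a contact point, the right side tends to $0$ or $1$ as $\theta\to0$. This contradiction proves (B).

Under the hypothesis of (C), the set $F$ has no contact points. The same argument then excludes all points of multiplicity at least $2$ for a.e. large $t$, so $\mathfrak d(t)=0$. Finally, $\mathcal P(0)<P_2$ forces $N=1$. ∎

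## A Proof of Proposition 1

(i) Let $\rho_\phi$ be the $L^2$ projection of $\phi/(2A)$ onto the closed convex set $\{0\le\rho\le1,\ \int\rho\le1\}$. This map is Lipschitz. So the equation $\partial_t\phi-\Delta\phi=\varepsilon^{-2}(\rho_\phi-\phi)$ is globally well posed, and it preserves $0\le\phi\le1$.

We have $\rho_\phi=\beta(\phi+\ell)$ with $\ell\le s_0$, and $\ell=s_0$ unless $\int\rho_\phi=1$. Also
$$
\beta(s-s_0)<s<\beta(s+s_0)\qquad\text{for }0<s<1.
$$
Thus $\min\{1,\int\phi\}\le\int\rho_\phi\le1$. Integrating the equation, we find that both masses remain equal to $1$. So $\phi$ solves the original problem.

The strong maximum principle gives $0<\phi<1$ for $t>0$, and the displayed inequalities then give $|\ell|<s_0$. The energy identity holds because the equation is the gradient flow of the Dirichlet energy plus a $C^{1,1}$ functional on $L^2$.

To prove the bound in (2.1), note that $|\beta(s+\ell)-\beta(s)|$ is at most $C|\ell|$, and also at most $C\min\{s,1-s\}$. When $|\ell|\le s_0/2$, it vanishes for $s$ within $s_0/2$ of the wells. The integral in (2.1) follows by translating the variable.

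(ii) Multiply (1.2) by $X\cdot\nabla\phi^\varepsilon$ and integrate by parts, using $\varepsilon\int_0^\phi G^\varepsilon\,ds=\ell\rho-\mathcal R$.

(iv) We use the classical reflection argument, as in [KK20]. If $|x|\ge|y|+2R_0$, the hyperplane bisecting $x$ and $y$ does not meet $B_{R_0}$. Comparing $\phi^\varepsilon$ with its reflection, for the same $\ell^\varepsilon$, gives $\phi^\varepsilon(t,x)\le\phi^\varepsilon(t,y)$. Hence $\phi^\varepsilon(t,x)\le|B_{|x|-2R_0}|^{-1}$, which provides $R$.

Outside $B_R$ we have
$$
W(\phi)+\mathcal R=s_0\rho(1-\rho)+\tfrac12(\rho-\phi)^2\ge c\rho,
$$
so the mass of $\rho^\varepsilon$ there is $O(\varepsilon)$. The bound on $\Lambda^\varepsilon$ follows from (2.2) with a field equal to $x$ on $B_R$.

For $\zeta\in C^1_c$,
$$
\frac d{dt}\int\zeta e_\varepsilon=\int\partial_t\phi^\varepsilon\big(\zeta G^\varepsilon-\varepsilon\zeta\partial_t\phi^\varepsilon-\varepsilon\nabla\zeta\cdot\nabla\phi^\varepsilon\big).
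$$
This is bounded in $L^1$ on finite time intervals. Helly's theorem gives the convergence of $\mu^\varepsilon_t$.

(iii) Both differences are bounded pointwise by $Cq(\phi^\varepsilon)$. The inequality $\gamma|\nabla\Phi(\phi^\varepsilon)|\le e_\varepsilon$ gives a $BV$ bound, and the Cauchy–Schwarz inequality gives (2.3). The Arzelà–Ascoli theorem then gives convergence in $L^1_{loc}$, locally uniformly in time.

When $\Omega=\mathbb R^d$, the proof of (iv) shows that the limit has mass $1$, so the convergence holds in $L^1$. The energies are monotone in time, so they converge along a subsequence. ∎
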